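\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\RG}{\mathrm{G}}\newcommand{\RF}{\mathrm{F}}\newcommand{\RE}{\mathrm{E}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Kl}{\mathrm{Kl}}\newcommand{\Av}{\mathrm{Av}}
\newcommand{\IC}{\mathrm{IC}}\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Out}{\mathrm{Out}}\newcommand{\Int}{\mathrm{Int}}\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CB}{\mathcal{B}}\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}\newcommand{\CH}{\mathcal{H}}\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}\newcommand{\CO}{\mathcal{O}}\newcommand{\CW}{\mathcal{W}}
\newcommand{\hG}{\widehat G}\newcommand{\hT}{\widehat T}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
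\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[A converse theorem for exceptional groups]{A converse theorem for the exceptional groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split adjoint group of type $\RG_2$, $\RF_4$, $\RE_6$, $\RE_7$ or $\RE_8$ over a finite field $k$ whose characteristic exceeds an explicit bound. We attach $\GL_1$-twisted gamma factors to the irreducible generic representations of $G(k)$, cuspidal or not, and prove that they determine the representation. The proof uses the monodromy of Kloosterman sheaves and no character tables.
\end{abstract}

\maketitle

\section{Introduction}

A converse theorem over a local or finite field singles out a family of twisted gamma factors that separates the irreducible generic representations of a reductive group. For $\GL_n$ over a $p$-adic field, twists of rank at most $[n/2]$ suffice, by Chai \cite{Ch} and Jacquet--Liu \cite{JL}. Nien \cite{Ni} obtained the same bound for cuspidal representations over finite fields. Over a large finite field much less is needed: Yun showed, in the appendix to \cite{NZ}, that twists by $\GL_1$ suffice when $n<\frac{q-1}{2\sqrt q}+1$. Converse theorems for finite classical groups can be found in \cite{LZ2,HL,Ha}.

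For exceptional groups, the subject begins with Liu and Zhang \cite{LZ}. They showed that generic cuspidal representations of $\RG_2(k)$, for $k$ finite of odd characteristic, are separated by twists by $\GL_1$ and $\GL_2$, and they predicted that $\GL_1$ is enough when $k$ is large. Their approach uses the character table of $\RG_2(k)$ and two zeta integrals which together reach every Bruhat cell supporting the Bessel function. No such system of integrals is known for the other exceptional groups; for $\RE_8$ there are $256$ cells to reach. For the $p$-adic problem, see \cite{AS,Ma}.

In this paper we treat all five exceptional types, and show that in large characteristic a single one-parameter cell is enough. Let $G$ be split, adjoint and exceptional over $k=\mathbb F_q$, of characteristic $p$. Let $h$ be its Coxeter number and let $n$ be the least dimension of a nontrivial representation of the dual group $\hG$. Let $\lambda$ be a minuscule dominant coweight in types $\RE_6,\RE_7$, and the coroot of the highest root in the other types. For an irreducible generic representation $\Pi$ of $G(k)$ with Bessel function $\CB_\Pi$, and a character $\chi$ of $k^\times$, put
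\begin{equation}\label{eq:gamma}
\gamma(\Pi\times\chi,\psi)=\sum_{a\in k^\times}\CB_\Pi(\dot w\lambda(a))\chi(a),
\end{equation}
where $\dot w$ is the Weyl element attached to $\lambda$ in \S\ref{ss:notation}. For $\RG_2$ and cuspidal $\Pi$, this is the $\GL_1$-twisted gamma factor of \cite{LZ} up to normalization (Remark \ref{rmk:G2}).

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Assume that $p>2n+1$ and $q>(1+2n^2/h)^2$. Let $\Pi_1,\Pi_2$ be irreducible generic representations of $G(k)$. If
\[\gamma(\Pi_1\times\chi,\psi)=\gamma(\Pi_2\times\chi,\psi)\]
for every character $\chi$ of $k^\times$, then $\Pi_1\cong\Pi_2$.
\end{thm}

Explicitly, the hypotheses read as follows.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
G&\RG_2&\RF_4&\RE_6&\RE_7&\RE_8\\\hline
n&7&26&27&56&248\\\hline
h&6&12&12&18&30\\\hline
p\ge&17&59&59&127&499\\\hline
q>&300&12920&15006&122111&16820388\\\hline
\end{array}
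\]
Thus the $q^8$ generic representations of $\RE_8(k)$ are separated by $q-1$ numbers. We know of no earlier converse theorem for the finite groups of type $\RF_4$, $\RE_6$, $\RE_7$ or $\RE_8$. For $\RG_2$, the theorem confirms the prediction of \cite{LZ} in the stated range.

The proof has two ingredients. Heinloth, Ng\^o and Yun \cite{HNY} attach to a character $\eta$ of a split torus a $\hG$-local system $\rho_\eta$ on $\Gm$. Let $\Kl_\eta$ be the associated sheaf of rank $n$. The Deligne--Lusztig parameter of $\Pi$ provides such a character $\eta$ over a finite extension of $k$.

\begin{prop}[see Proposition \ref{prop:sheaf}]\label{prop:intro1}
There is a pure lisse sheaf on $\Gm$ over $k$, geometrically isomorphic to $\Kl_\eta$, whose trace function on $k^\times$ is determined by the numbers $\gamma(\Pi\times\chi,\psi)$.
\end{prop}

\begin{prop}[see Propositions \ref{prop:mono} and \ref{prop:rigid}]\label{prop:intro2}
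Assume that $p>2n+1$. At most one Weyl orbit of characters $\eta$ gives finite geometric monodromy. For all other $\eta$, the sheaf $\Kl_\eta$ has exactly one wildly ramified geometric constituent, and this constituent determines the geometric $\hG$-local system $\rho_\eta$.
\end{prop}

Theorem \ref{thm:intro} follows from these. By Deligne's Riemann hypothesis, equal gamma factors force the wild constituents to be isomorphic. The two $\hG$-local systems then agree, and their monodromy at $0$ is the Deligne--Lusztig parameter.

The idea of comparing gamma factors through the near orthogonality of trace functions is taken from Yun's argument for $\GL_n$. For $\GL_n$ it suffices to recover the eigenvalues of the parameter. Here we need its conjugacy class in $\hG$, and this is the role of Proposition \ref{prop:intro2}. For $\eta=1$ the monodromy group was computed in \cite{HNY}, following the work of Frenkel and Gross \cite{FG} on connections. The link between Bessel functions and Kloosterman sheaves is not new either. It is due to Curtis--Shinoda \cite{CS} and Zelingher \cite{Ze} for $\GL_n$, and to Cass, Gu and Zelingher \cite{CGZ} for generic principal series of general groups; see also Lam--Templier \cite{LT}. We prove the version we need at the level of complexes, so that it descends to non-split tori and covers cuspidal representations.

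The theorem has two limitations. It says nothing in small characteristic, where other finite monodromy groups can occur. Also, outside type $\RG_2$ we take \eqref{eq:gamma} as the definition, and we do not claim that it comes from a Rankin--Selberg integral. Over $p$-adic fields we obtain only a consequence in depth zero (Corollary \ref{cor:padic}).

In \S\ref{sec:bessel} we define the gamma factors. Proposition \ref{prop:intro1} is proved in \S\ref{sec:sheaf}, Proposition \ref{prop:intro2} in \S\ref{sec:mono}, and the converse theorem in \S\ref{sec:converse}. Appendix \ref{app} contains the root system computations.

\section{Bessel functions and gamma factors}\label{sec:bessel}

\subsection{Notation}\label{ss:notation}
Throughout, $G$ is as in the introduction and $p>2n+1$. In particular $p>h$, and $p$ does not divide the order of the Weyl group $W$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and a Chevalley system $x_\alpha(a)=\exp(aE_\alpha)$. Let $\theta$ be the highest root. Let $\phi_0:U\to\mathbb G_a$ be the sum of the simple root coordinates. Fix a nontrivial additive character $\psi$ of $k$, and put $\psi_U=\psi\circ\phi_0$.

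We call $\RE_6,\RE_7$ the \emph{minuscule case}, and $\RG_2,\RF_4,\RE_8$ the \emph{quasi-minuscule case}. Let $L$ be the centralizer of $\lambda$. Write $U=U_LU_\lambda$, where $U_L=U\cap L$ and $U_\lambda$ is the unipotent radical of the standard parabolic subgroup with Levi factor $L$. Let $w=w_0w_L$ be the product of the longest elements for $G$ and for $L$. It takes simple roots of $L$ to simple roots. As $G$ is adjoint, $w$ has a representative $\dot w\in G(k)$ with
\begin{equation}\label{eq:compat}
\phi_0(\dot wu\dot w^{-1})=\phi_0(u),\qquad u\in U_L.
\end{equation}
In the quasi-minuscule case $w=s_\theta$, and we take $\dot w=x_\theta(1)x_{-\theta}(-1)x_\theta(1)$.

Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$; weights refer to this isomorphism. The dual group $\hG$ is simply connected. Its representation $V$ of highest weight $\lambda$ is faithful of dimension $n$.

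\subsection{Generic representations}
An irreducible representation $\Pi$ of $G(k)$ is \emph{generic} if its restriction to $U(k)$ contains $\psi_U$. The multiplicity is then one, and the Bessel function is
\[\CB_\Pi(g)=|U(k)|^{-1}\sum_{u\in U(k)}\psi_U(u)^{-1}\operatorname{tr}\Pi(gu).\]
The right side vanishes for non-generic $\Pi$. We have $\CB_\Pi(1)=1$ and $\CB_\Pi(ugu')=\psi_U(uu')\CB_\Pi(g)$. Consequently $\CB_\Pi$ is supported on the cells $Bw_0w_JB$, where $w_J$ is the longest element of a standard parabolic subgroup of $W$; see \cite[\S8.1]{Ca}.

Since $G$ has trivial center, \cite[Theorem 10.7]{DL} gives a bijection between irreducible generic representations and geometric conjugacy classes of pairs $(S,\xi)$, where $S$ is a maximal $k$-torus and $\xi$ is a character of $S(k)$. If $\Pi$ corresponds to $(S,\xi)$, then it is the only generic constituent of the Deligne--Lusztig character $R_S^\xi$, and its multiplicity is $\pm1$. Hence
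\begin{equation}\label{eq:DL}
\CB_\Pi(g)=\pm|U(k)|^{-1}\sum_{u\in U(k)}\psi_U(u)^{-1}R_S^\xi(gu).
\end{equation}
Let $k'/k$ be a finite extension splitting $S$. Over $k'$, the pair $(S,\xi\circ\mathrm{Nm})$ is conjugate to a pair $(T,\eta)$. We call $\eta$ a \emph{parameter} of $\Pi$. By the definition of geometric conjugacy, two generic representations whose parameters over the same $k'$ are $W$-conjugate are isomorphic.

\subsection{Gamma factors for $G\times\GL_1$}
We define $\gamma(\Pi\times\chi,\psi)$ by \eqref{eq:gamma}. By Fourier inversion on $k^\times$, knowing all these numbers amounts to knowing the function
\[J_\Pi(a)=\CB_\Pi(\dot w\lambda(a)),\qquad a\in k^\times.\]

\begin{rmk}\label{rmk:G2}
For $\RG_2$, the elements $h(a,1)$ and $w_1$ of \cite[\S5]{LZ} are $\theta^\vee(a)$ and $\dot w^{\pm1}$. The gamma factor of Ginzburg's zeta integral is computed there to be a constant multiple of $\sum_a\CB_\Pi(h(a,1)w_1)\epsilon\chi^{-1}(a)$, with $\epsilon$ the quadratic character. Up to a nonzero factor independent of $\Pi$, it is our $\gamma(\Pi\times\epsilon\chi,\psi)$.
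\end{rmk}

We now introduce the function that will be a trace of Frobenius. In the minuscule case, put
\[K_\Pi(x)=J_\Pi(x^{-1}),\qquad x\in k^\times.\]
In the quasi-minuscule case, let $\overline O=O\cup\{0\}$, where $O$ is the adjoint orbit of $E_\theta$. Let $t_{\IC}$ be the trace function of the intersection complex $\IC$ of $\overline O$. For $e\in\overline O$, let $e_{-\theta}$ be the coefficient of $E_{-\theta}$ in $e$; this function is invariant under $\Ad(U)$. Put
\[K_\Pi(x)=\sum_{e\in\overline O(k)}t_{\IC}(e)\,\psi(e_{-\theta})\,\CB_\Pi(\exp(e/x)).\]

\begin{lem}\label{lem:JK}
If $J_{\Pi_1}=J_{\Pi_2}$, then $K_{\Pi_1}=K_{\Pi_2}$.
\end{lem}

\begin{proof}
Only the quasi-minuscule case needs proof. By the Bruhat decomposition, every element of $O(k)$ is $U(k)$-conjugate to some $aE_\alpha$, with $\alpha$ long and $a\in k^\times$. Bessel functions are invariant under $U(k)$-conjugation, so it suffices to compare their values at $x_\alpha(a)$.

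If $\alpha>0$, the value is $\psi_U(x_\alpha(a))$ for both representations. If $\alpha=-\theta$, then $x_{-\theta}(a)=x_\theta(a^{-1})\dot w\lambda(-a)x_\theta(a^{-1})$, so the value is $J_{\Pi_i}(-a)$.

Finally let $\alpha=-\beta$ with $\beta>0$ and $\beta\ne\theta$. Then $x_\alpha(a)\in Bs_\beta B$. Suppose that $s_\beta=w_0w_J$. Then $J$ is a proper subset of the simple roots. Since $w_0=-1$, the fixed space of $w_J$ is the line through $\beta$, and this line contains a fundamental weight. So $\beta$ is a dominant long root, which contradicts $\beta\neq\theta$. Thus both values are zero.
\end{proof}

\section{Bessel functions and Kloosterman sheaves}\label{sec:sheaf}

For a function $f$ on a variety, $\psi(f)$ denotes the pullback of the Artin--Schreier sheaf. We describe direct images with compact support by their stalks. Every isomorphism written in this way is an isomorphism of complexes on the base.

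\subsection{The sheaves of Heinloth, Ng\^o and Yun}
Let $k'/k$ be finite, let $\eta$ be a character of $T(k')$, and let $\CL_\eta$ be the associated Kummer sheaf on $T$ or on $B^-$. We work over $k'$. Let $t$ be the coordinate on $\mathbb P^1$, and put $z=t^{-1}$.

Let $I\supset I(1)$ be the preimages of $B\supset U$ in $G[[z]]$. Let $I(2)$ be the next Moy--Prasad subgroup, so that $I(1)/I(2)$ is the product of the simple affine root groups. Fix a linear form $\phi$ on this quotient which is nonzero on each factor and satisfies $\phi|_U=-\phi_0$. Its value on the group $x_{-\theta}(az)$ will be chosen below.

Consider the stack of $G$-bundles on $\mathbb P^1$ with a $U^-$-level structure at $0$ and an $I(2)$-level structure at $\infty$. For $g\in G$ and $y\in G((z))$, let $[g,y]$ be the point represented by the ad\`ele with components $g$ at $0$, $y$ at $\infty$, and $1$ elsewhere. Each connected component has an open cell, consisting of the points
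\[[g,\omega i],\qquad g\in UB^-,\quad i\in I(1),\]
for a suitable $\omega$ in the normalizer of $I$. The automorphic sheaf $\CA_\eta$ of \cite{HNY} is, up to shift, the extension by zero from these cells of a rank one local system. It transforms by $\CL_\eta$ under $T$ at $0$, and by $\psi(\phi)$ under $I(1)$ at $\infty$.

Let $\Phi_h$ be the $h$-th cyclotomic polynomial. Fix elements $\gamma_0,\gamma_\infty$ of the inertia groups at $0,\infty$ which generate the tame quotients. The choice of $\gamma_0$ gives a $W$-equivariant injection $\eta\mapsto s_\eta\in\hT$.

\begin{thm}[{\cite[Theorems 1 and 2, Corollary 2.15]{HNY}}]\label{thm:HNY}
The complex $\CA_\eta$ is a Hecke eigensheaf. Its eigenvalue $\rho_\eta$ is a $\hG$-local system on $\Gm$ with the following properties.
\begin{enumerate}
\item With the Satake sheaves normalized to have weight $0$, the sheaf $\Kl_\eta=V\circ\rho_\eta$ is pure of weight $0$.
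\item $\rho_\eta$ is tame at $0$, and the semisimple part of $\rho_\eta(\gamma_0)$ is conjugate to $s_\eta$.
\item After conjugation, the image $P$ of wild inertia at $\infty$ lies in $\hT[p]$, and $Z_{\hG}(P)^\circ=\hT$. The element $c=\rho_\eta(\gamma_\infty)$ normalizes $\hT$ and lifts a Coxeter element. The endomorphism $\Phi_h(c)$ kills $P$, and all breaks at $\infty$ are at most $1/h$.
\end{enumerate}
\end{thm}

Other conventions replace $V$ by its dual or $s_\eta$ by its inverse, which affects nothing below.

\begin{rmk}
By \cite[Proposition 5.6]{GR}, part (3) follows from two facts about $\Ad\circ\rho_\eta$ at $\infty$: it has no inertia invariants, and its Swan conductor is the rank of $G$. It is enough to know these for $\eta=1$ and the simply connected cover of $G$. Indeed, the trace function of $\CA_\eta$ is a cuspidal Hecke eigenfunction whose component at $\infty$ is a simple supercuspidal representation attached to $\phi$. By Chebotarev's theorem, $\Ad\circ\rho_\eta$ has the same semisimplification as the adjoint of its parameter in the sense of \cite{La}. The local-global and isogeny compatibilities in the main theorem of \cite{GL} then show that the two facts do not depend on $\eta$ or on the isogeny type. This use of \cite{GL} follows \cite[\S9]{GHS}.
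\end{rmk}

\subsection{The stalks of $\Kl_\eta$}
Let $\CW$ be the extension by zero to $G$ of the local system on $UB^-$ whose stalk at $ub$ is $\psi(\phi_0(u))\otimes\CL_{\eta,b}$. Suppose that
\begin{equation}\label{eq:omega}
\phi(\omega^{-1}u\omega)=\phi(u),\qquad u\in U.
\end{equation}
Since $[ug,uy]=[g,y]$, the equivariance of $\CA_\eta$ gives
\begin{equation}\label{eq:A}
(\CA_\eta)_{[g,\omega i]}\approx\CW_g\otimes\psi(\phi(i)),\qquad g\in G,\ i\in I(1).
\end{equation}
Here and below, $\approx$ means isomorphism up to a shift and a geometrically constant twist, where the shift and the weight of the twist do not depend on $\eta$.

\begin{lem}\label{lem:stalk}
For a suitable $\phi$, independent of $\eta$, we have
\[\Kl_{\eta,x}\approx R\Gamma_c\big(u\in U_\lambda,\ \CW_{\dot w\lambda(x)^{-1}u}\otimes\psi(-\phi_0(u))\big)\]
in the minuscule case, and
\[\Kl_{\eta,x}\approx R\Gamma_c\big(e\in\overline O,\ \IC_e\otimes\psi(e_{-\theta})\otimes\CW_{\exp(e/x)}\big)\]
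in the quasi-minuscule case.
\end{lem}

\begin{proof}
Restrict the Hecke eigen-isomorphism to the point $[1,1]$. It expresses $\Kl_{\eta,x}$ as the cohomology of the variety $\Gr^{\le\lambda}$ of modifications of $[1,1]$ at $x$, with coefficients in its intersection complex tensored with $\CA_\eta$. Only modifications lying in an open cell contribute.

\emph{The minuscule case.} The element $\omega=\dot w\lambda(-z)$ normalizes $I$. Conjugation by $\omega^{-1}$ takes all simple root groups of $U$ but one to those of $U_L$, and takes the remaining one to $\{x_{-\theta}(az)\}$. By \eqref{eq:compat}, we can choose $\phi$ on this last group so that \eqref{eq:omega} holds.

Put $Q^-=LB^-$. The modifications are the cosets $g^{-1}\lambda(x-t)G(\CO_x)$, with $g\in Q^-\backslash G$. Multiplying by the rational element $\dot w\lambda(x-t)^{-1}g$ identifies the modified bundle with
\[[\dot w\lambda(x)^{-1}g,\ \omega\lambda(1-xz)^{-1}g].\]
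If this point lies in the open cell, then $\lambda(z)g\in G[t]\lambda(z)I$. The reduction modulo $z$ of $\lambda(z)^{-1}G[t]\lambda(z)\cap G[[z]]$ is $Q^-$, so this means that $g\in Q^-B$. We may therefore take $g=u\in U_\lambda$. As $\lambda(1-xz)\in I(2)$, the formula follows from \eqref{eq:A}.

\emph{The quasi-minuscule case.} Here $\omega=1$, and only modifications whose underlying bundle is trivial contribute. The variety $\Gr^{\le\theta^\vee}$ is the union of the base point and a line bundle over a flag variety \cite[\S7]{NP}. The group $G$ has two orbits on this line bundle. The zero section is the orbit of $\theta^\vee(t-x)$ and gives nontrivial bundles. Its complement is the orbit of $x_\theta(1/(t-x))$ and gives trivial bundles. So the map $e\mapsto\exp(e/(t-x))$ identifies $\overline O$ with the open subset of trivial bundles.

Multiplying by the inverse of this rational element, we obtain the point
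\[[\exp(e/x),\ \exp(-ze/(1-xz))].\]
The second entry lies in $I(1)$. If we choose $\phi(x_{-\theta}(az))=-a$, then $\phi$ takes the value $e_{-\theta}$ on it. Now apply \eqref{eq:A}.
\end{proof}

\subsection{Whittaker averages of character sheaves}
For a complex $\CK$ on $G$, define $\Av(\CK)$ by
\[\Av(\CK)_g=R\Gamma_c\big(u\in U,\ \CK_{gu}\otimes\psi(-\phi_0(u))\big).\]
Let $\CK_\eta$ be the complex induced from $\CL_\eta$, that is,
\[\CK_{\eta,g}=R\Gamma_c\big(\{yB^-\in G/B^-:y^{-1}gy\in B^-\},\ \CL_{\eta,y^{-1}gy}\big).\]

\begin{lem}\label{lem:Av}
We have $\Av(\CK_\eta)\cong\Av(\CW)$.
\end{lem}

\begin{proof}
The stalk of $\Av(\CK_\eta)$ at $g$ is the compactly supported cohomology of
\[\{(u,yB^-):y^{-1}guy\in B^-\}\]
with coefficients in $\CL_{\eta,y^{-1}guy}\otimes\psi(-\phi_0(u))$. Stratify this variety by the $U$-orbit of $yB^-$.

On the orbit indexed by $\sigma\in W$, write $y=v\dot\sigma$ with $v\in U\cap\dot\sigma U\dot\sigma^{-1}$. If $\sigma\ne1$, choose a simple root $\alpha$ with $\sigma^{-1}\alpha<0$. Then $\mathbb G_a$ acts freely on the stratum by $u\mapsto uvx_\alpha(a)v^{-1}$. This action multiplies $y^{-1}guy$ by an element of $U^-$ and adds $a$ to $\phi_0(u)$. Hence the stratum has no cohomology.

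On the open stratum we have $y=v\in U$. Put $u'=uv$. The condition becomes $gu'=vb$ with $b\in B^-$, so the stratum is $\{u'\in U:gu'\in UB^-\}$. The coefficient sheaf is $\CL_{\eta,b}\otimes\psi(\phi_0(v)-\phi_0(u'))$, which is $\CW_{gu'}\otimes\psi(-\phi_0(u'))$.
\end{proof}

\begin{prop}\label{prop:sheaf}
There is a constant $C>0$, depending only on $G$ and $q$, with the following property. Let $\Pi$ be an irreducible generic representation of $G(k)$ with parameter $\eta$. Then there is a lisse Weil sheaf $\CF_\Pi$ on $\Gm$ over $k$, pure of weight $0$ and geometrically isomorphic to $\Kl_\eta$, whose trace function on $k^\times$ is $CK_\Pi$.
\end{prop}

\begin{proof}
Let $\Pi$ correspond to $(S,\xi)$. By Lusztig's comparison of Deligne--Lusztig characters with character sheaves (\cite{Lu}; see also \cite{Lau}), there is a Weil complex $\CK$ on $G$ over $k$ with trace function $R_S^\xi$, whose base change to $k'$ is $\CK_\eta$. By \eqref{eq:DL}, the trace function of $\Av(\CK)$ is $\pm|U(k)|\CB_\Pi$.

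Define a complex $\CH$ on $\Gm$ over $k$ by
\[\CH_x=\Av(\CK)_{\dot w\lambda(x)^{-1}}\qquad\text{or}\qquad
\CH_x=R\Gamma_c\big(e\in\overline O,\ \IC_e\otimes\psi(e_{-\theta})\otimes\Av(\CK)_{\exp(e/x)}\big),\]
in the minuscule and quasi-minuscule cases respectively. Its trace function is $\pm|U(k)|K_\Pi$. We claim that $\CH\approx\Kl_\eta$ over $k'$.

By Lemma \ref{lem:Av}, we may replace $\CK$ by $\CW$. In the minuscule case, write the variable in $U$ as $u_Lu$, with $u_L\in U_L$ and $u\in U_\lambda$. By \eqref{eq:compat} and the left equivariance of $\CW$, the coefficient sheaf does not depend on $u_L$. In the quasi-minuscule case, we have
\[\CW_{\exp(e/x)u}\otimes\psi(-\phi_0(u))\cong\CW_{\exp(e'/x)},\qquad e'=\Ad(u^{-1})e.\]
Both $\IC$ and $e_{-\theta}$ are $U$-invariant, so in the variables $(e',u)$ the coefficient sheaf does not depend on $u$. In each case we integrate out an affine space, and Lemma \ref{lem:stalk} gives the claim.

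Thus $\CH$ is a lisse pure sheaf placed in a single degree, and its weight does not depend on $\Pi$. A constant twist makes the weight $0$ and removes the sign.
\end{proof}

\section{Monodromy groups}\label{sec:mono}

In this section $\rho$ is the restriction of $\rho_\eta$ to the geometric fundamental group, and $M\subset\hG$ is the Zariski closure of its image. By purity, $M^\circ$ is semisimple \cite[1.3.9 and 3.4.1]{De}. We use the notation $P,c$ of Theorem \ref{thm:HNY}(3).

The characteristic polynomial of a Coxeter element is
\[\Phi_6,\quad\Phi_{12},\quad\Phi_{12}\Phi_3,\quad\Phi_{18}\Phi_2,\quad\Phi_{30}\]
for $\RG_2,\RF_4,\RE_6,\RE_7,\RE_8$ respectively. Let $T_0\subset\hT$ be the $c$-stable subtorus corresponding to the factor $\Phi_h$. Since $p\nmid h$, we have $P\subset T_0$, and therefore $Z_{\hG}(T_0)=\hT$.

We shall use two standard facts. First, an element of $W$ with an eigenvalue of order $h$ is a Coxeter element \cite{Sp}, and all lifts of Coxeter elements are conjugate under $N_{\hG}(\hT)$, because $1-c$ is surjective on $\hT$. Second, a connected tame Galois cover of $\Gm$ over $\bar k$ is a Kummer cover, so its group is generated by either of $\gamma_0,\gamma_\infty$.

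\subsection{Determination of the monodromy}

\begin{prop}\label{prop:mono}
\begin{enumerate}
\item If $M$ is finite, then $s_\eta$ is conjugate to $c$.
\item If $M$ is infinite, then $T_0\subset M^\circ$ and $M=M^\circ\langle c\rangle$. Moreover, $M^\circ$ is $\hG$ or one of the groups listed in Lemma \ref{lem:app}.
\item If $M$ is infinite, then $V=V_1\oplus V^{M^\circ}$, where $V_1$ is an irreducible faithful representation of $M$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A finite subgroup of $\GL_n(\mathbb C)$ has a normal abelian Sylow $p$-subgroup when $p>2n+1$ \cite{FT}. Let $P'$ be this subgroup of $M$. It contains and centralizes $P$, so it normalizes $\hT$. As $p\nmid|W|$, it lies in $\hT$. Hence $Z_{\hG}(P')^\circ=\hT$, and $M$ normalizes $\hT$.

The image of $M$ in $W$ defines a tame cover of $\Gm$. So $\rho(\gamma_0)$ and $c$ generate the same cyclic subgroup of $W$. Thus $\rho(\gamma_0)$ lifts a Coxeter element and is conjugate to $c$. It has finite order, so Theorem \ref{thm:HNY}(2) gives the assertion.

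(2) Let $\mathfrak m=\operatorname{Lie}M^\circ$ and $\mathfrak t=\operatorname{Lie}\hT$. The rank of $\mathfrak m$ is at most $8$ and $p>7$, so $p$ divides neither $|\Out(\mathfrak m)|$ nor the order of the Weyl group of $\mathfrak m$. Hence $P$ acts on $\mathfrak m$ by inner automorphisms. Its image normalizes a maximal torus of the adjoint group \cite{BS}, and so lies in that torus. Therefore $\mathfrak m^P$ contains a Cartan subalgebra. As $\mathfrak m^P=\mathfrak m\cap\mathfrak t$ is abelian, it is itself a Cartan subalgebra.

Let $\mathfrak n$ be a nonzero $c$-stable ideal of $\mathfrak m$. Its Cartan subalgebra $\mathfrak n\cap\mathfrak t$ is the Lie algebra of a $c$-stable subtorus $T_{\mathfrak n}\subset\hT$. The action on $\mathfrak n$ gives a $c$-equivariant homomorphism from $P$ to the adjoint torus of $\mathfrak n$. It is nontrivial, since $\mathfrak n\not\subset\mathfrak t$. Now $\Phi_h(c)$ kills $P$, and $X^h-1$ is separable modulo $p$. It follows that $\Phi_h$ divides the characteristic polynomial of $c$ on $T_{\mathfrak n}$, that is, $T_0\subset T_{\mathfrak n}$.

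In particular, any two nonzero $c$-stable ideals meet, so $c$ permutes the simple ideals of $\mathfrak m$ transitively. Also, the maximal torus $T_{\mathfrak m}$ of $M^\circ$ is $T_0$ or $\hT$. Thus Lemma \ref{lem:app} applies to $M^\circ$. Since $P\subset T_0\subset M^\circ$, the cover with group $M/M^\circ$ is tame, and this group is generated by $c$.

(3) Let $V_1$ be the sum of the nontrivial irreducible $M^\circ$-submodules of $V$. By Lemma \ref{lem:app}(2), they are pairwise non-isomorphic and are permuted transitively by $c$. So $V_1$ is irreducible under $M$.

The group $M^\circ$ acts faithfully on $V_1$. Hence the kernel of $M$ on $V_1$ centralizes $M^\circ$, and lies in $Z_{\hG}(T_0)=\hT$. It is killed by every weight of $V$ that is nontrivial on $T_0$, so it remains to see that these weights generate $X^*(\hT)$. This is clear if $T_0=\hT$. In types $\RE_6,\RE_7$, at most three weights of $V$ are trivial on $T_0$ (see the proof of Lemma \ref{lem:app}), while each root is the difference of at least six disjoint pairs of weights. So the remaining weights generate a lattice containing all roots and a minuscule weight, which must be $X^*(\hT)$.
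\end{proof}

When $M$ is infinite, we write $\CG_\eta$ for the geometric local system given by $V_1$. It is the only wildly ramified constituent of $\Kl_\eta$, and it has multiplicity one.

\subsection{Recovering the $\hG$-local system}

\begin{prop}\label{prop:rigid}
Suppose that $\rho_\eta$ and $\rho_{\eta'}$ have infinite geometric monodromy, and that $\CG_\eta\cong\CG_{\eta'}$. Then $\rho_\eta$ and $\rho_{\eta'}$ are geometrically conjugate in $\hG$. In particular, $\eta$ and $\eta'$ are $W$-conjugate.
\end{prop}

\begin{proof}
We use primes for the objects attached to $\eta'$. As $V_1$ and $V_1'$ are faithful, an isomorphism $\CG_\eta\cong\CG_{\eta'}$ gives an isomorphism of algebraic groups $\iota:M\to M'$ such that $\rho'=\iota\circ\rho$ and $V_1'\circ\iota\cong V_1$. We must show that $\iota$ is induced by an element of $\hG$. We are free to conjugate $\rho'$.

Suppose that $M=\hG$. Then $\iota$ is an automorphism of $\hG$ fixing the class of $V$. It is inner, because an outer automorphism exists only for $\RE_6$, where it takes $V$ to $V^*\not\cong V$.

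Suppose that $\hG$ has type $\RE_6$ and $M^\circ$ has type $\RF_4$. All such subgroups are conjugate, and the normalizer of $M^\circ$ is $M^\circ\times\mu_3$, with $\mu_3$ the center of $\hG$ \cite{Dy}. So we may assume that $M'^\circ=M^\circ$. Then $\iota$ is inner on $M^\circ$. It is the identity on the center $M\cap\mu_3$ of $M$, which acts on $V_1$ by scalars. This settles the case.

In the remaining cases, conjugate $\rho'$ so that it has the same torus $\hT$ and $c'=c$. By Lemma \ref{lem:app}(3) and Proposition \ref{prop:mono}(2), we have $M'=M$, and $\iota(c)=c$. The class of $\iota$ in $\Out(M^\circ)$ commutes with that of $c$, so it is a power of that class by Lemma \ref{lem:app}(3). After composing $\iota$ with an inner automorphism of $M$, we may thus assume that it is the identity on $M^\circ$. It is still the identity on the cyclic group $M/M^\circ$. Therefore $\iota(c)=\zeta c$ for some $\zeta\in Z(M^\circ)$.

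In these cases $T_0$ is a maximal torus of $M^\circ$. Since $h$ is not a prime power, $\Phi_h(1)=1$, so $y\mapsto ycy^{-1}c^{-1}$ is an automorphism of $T_0$. It is then bijective on the finite $c$-stable subgroup $Z(M^\circ)$. Choose $y\in Z(M^\circ)$ with $\zeta=ycy^{-1}c^{-1}$. Then $\iota=\Int(y)$.

The last assertion follows from Theorem \ref{thm:HNY}(2), since elements of $\hT$ that are conjugate in $\hG$ are conjugate under $W$.
\end{proof}

\section{A converse theorem}\label{sec:converse}

\subsection{An auxiliary lemma}
Write $t_\CF$ for the trace function of a Weil sheaf $\CF$.

\begin{lem}\label{lem:RH}
Let $\CF_1,\CF_2$ be lisse Weil sheaves of rank $n$ on $\Gm$ over $k$. Assume that they are pure of weight $0$, tame at $0$, and have breaks at most $1/h$ at $\infty$. Let $\CG\subset\CF_1$ be a geometrically irreducible subsheaf over $k$, of geometric multiplicity one in $\CF_1$. If $t_{\CF_1}=t_{\CF_2}$ on $k^\times$ and $\sqrt q>1+2n^2/h$, then $\CG$ is a geometric constituent of $\CF_2$.
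\end{lem}

\begin{proof}
Suppose not, and put $\CH_i=\CF_i\otimes\CG^\vee$. All cohomology groups below are those of $\Gm$ over $\bar k$. We have $H^0_c(\CH_i)=0$ and $H^2_c(\CH_2)=0$, while $H^2_c(\CH_1)$ is a line on which Frobenius acts by $q$. The Euler--Poincar\'e formula gives
\[\dim H^1_c(\CH_i)-\dim H^2_c(\CH_i)=\mathrm{Swan}_\infty(\CH_i)\le n^2/h.\]
By the trace formula and \cite[3.3.1]{De},
\[\Big|\sum_{x\in k^\times}t_{\CH_1}(x)-q\Big|\le\Big(1+\frac{n^2}h\Big)\sqrt q,\qquad
\Big|\sum_{x\in k^\times}t_{\CH_2}(x)\Big|\le\frac{n^2}h\sqrt q.\]
The two sums are equal, so $\sqrt q\le1+2n^2/h$. This is a contradiction.
\end{proof}

\subsection{The converse theorem and its proof}

\begin{thm}\label{thm:main}
Let $G$ be a split adjoint group of exceptional type over $k=\mathbb F_q$, where $p>2n+1$ and $q>(1+2n^2/h)^2$. Let $\Pi_1,\Pi_2$ be irreducible generic representations of $G(k)$ such that $\gamma(\Pi_1\times\chi,\psi)=\gamma(\Pi_2\times\chi,\psi)$ for every character $\chi$ of $k^\times$. Then $\Pi_1\cong\Pi_2$.
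\end{thm}

\begin{proof}
Choose parameters $\eta_1,\eta_2$ of $\Pi_1,\Pi_2$ over a common field $k'$. It suffices to show that they are $W$-conjugate. If both $\rho_{\eta_i}$ have finite geometric monodromy, this follows from Proposition \ref{prop:mono}(1). So assume that $\rho_{\eta_1}$ has infinite geometric monodromy.

The hypothesis gives $J_{\Pi_1}=J_{\Pi_2}$. By Lemma \ref{lem:JK} and Proposition \ref{prop:sheaf}, the sheaves $\CF_{\Pi_1}$ and $\CF_{\Pi_2}$ have the same trace function on $k^\times$. They satisfy the ramification conditions of Lemma \ref{lem:RH}, by Theorem \ref{thm:HNY}.

The geometric subsheaf $\CG_{\eta_1}\subset\CF_{\Pi_1}$ is the only wildly ramified irreducible one. It is therefore stable under Frobenius. By Lemma \ref{lem:RH}, it is a constituent of $\Kl_{\eta_2}$. Since $\CG_{\eta_1}$ has infinite monodromy, so does $\rho_{\eta_2}$. Since it is wildly ramified, it is isomorphic to $\CG_{\eta_2}$. Proposition \ref{prop:rigid} now shows that $\eta_1$ and $\eta_2$ are $W$-conjugate.
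\end{proof}

\subsection{Two consequences}
We keep the hypotheses of Theorem \ref{thm:main}. Let $e_\psi\in\mathbb C[U(k)]$ be the idempotent attached to $\psi_U$.

\begin{cor}
The Gelfand--Graev Hecke algebra $e_\psi\mathbb C[G(k)]e_\psi$, which has dimension $q^{\operatorname{rank}G}$, is generated as a unital algebra by the $q-1$ elements $e_\psi\dot w\lambda(a)e_\psi$, $a\in k^\times$.
\end{cor}

\begin{proof}
This algebra is the algebra of functions on the finite set of irreducible generic representations. The given elements are the functions $\Pi\mapsto J_\Pi(a)$, and they separate points.
\end{proof}

Now let $F$ be a non-archimedean local field with ring of integers $\CO$ and residue field $k$. Regard $G$ as a split group over $\CO$, and choose $\dot w\in G(\CO)$ satisfying \eqref{eq:compat}. Inflate $\psi$ to $\CO$ and extend it to $F$.

Let $\pi$ be a $\psi_U$-generic supercuspidal representation of $G(F)$. Its Whittaker functions $f$ have compact support modulo $U(F)$, so the integral below converges. By \eqref{eq:compat} it is a Whittaker functional. Hence there is a function $j_\pi$ on $F^\times$ such that
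\[\int_{U_\lambda(F)}f(\dot w\lambda(a)u)\psi_U(u)^{-1}\,du=j_\pi(a)f(1),\]
where $U_\lambda(\CO)$ has volume $1$.

\begin{cor}\label{cor:padic}
For $i=1,2$, let $\pi_i$ be the depth zero supercuspidal representation compactly induced from the inflation to $G(\CO)$ of an irreducible generic cuspidal representation $\Pi_i$ of $G(k)$. If $j_{\pi_1}=j_{\pi_2}$ on $\CO^\times$, then $\pi_1\cong\pi_2$.
\end{cor}

\begin{proof}
The function supported on $U(F)G(\CO)$ and given there by $f_i(ug)=\psi_U(u)\CB_{\Pi_i}(\bar g)$ is a Whittaker function of $\pi_i$. Let $a\in\CO^\times$. We have $\dot wU_\lambda\dot w^{-1}\subset U^-$ and $U^-(F)\cap U(F)G(\CO)=U^-(\CO)$. So for $f=f_i$ the integrand is supported on $U_\lambda(\CO)$, and $j_{\pi_i}(a)=J_{\Pi_i}(\bar a)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Subgroups normalized by a Coxeter element}\label{app}

We keep the notation $\hT,c,T_0$ of \S\ref{sec:mono}.

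\begin{lem}\label{lem:app}
Let $H\subset\hG$ be a connected semisimple subgroup normalized by $c$. Assume that $T_0$ or $\hT$ is a maximal torus of $H$, and that $c$ permutes the simple factors of $H$ transitively.
\begin{enumerate}
\item Either $H=\hG$, or $T_0$ is a maximal torus of $H$ and $H$ appears in the following table.
\[
\begin{array}{|c|c|c|c|}\hline
\hG&H&\text{dimensions of the nontrivial summands of }V|_H&\dim V^H\\\hline
\RG_2&A_2&3,\ 3&1\\\hline
\RF_4&D_4&8,\ 8,\ 8&2\\\hline
\RE_6&D_4&8,\ 8,\ 8&3\\\hline
\RE_6&\RF_4&26&1\\\hline
\RE_7&\RE_6&27,\ 27&2\\\hline
\RE_7&3A_2&9,\ 9,\ 9,\ 9,\ 9,\ 9&2\\\hline
\end{array}
\]
\item The nontrivial irreducible summands of $V|_H$ are pairwise non-isomorphic, and $c$ permutes them transitively.
\item In each row other than $\RF_4\subset\RE_6$, the subgroup $H$ is determined by $\hT$, $c$ and its type, and the class of $c$ in $\Out(H)$ generates its own centralizer.
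\end{enumerate}
\end{lem}

\begin{proof}
(1) We measure lengths with the Killing form of $\hG$. The irreducible components of the root system $R$ of $H$ are isometric to one another. Every element of $R$ is nontrivial on $T_0$, because $Z_{\hG}(T_0)=\hT$. Also, $c$ has orbits of size $h$ on the nontrivial characters of $T_0$. Hence $h$ divides $|R|$.

Suppose first that $\hT\subset H\ne\hG$. By the classification of subgroups of maximal rank \cite{BdS,Dy}, the candidates with isometric components are the following, with $|R|$ in parentheses:
\begin{align*}
\RG_2&:\ A_2\,(6);\qquad \RF_4:\ B_4\,(32),\ D_4\,(24),\ 4A_1\,(8);\\
\RE_6&:\ 3A_2\,(18);\qquad \RE_7:\ A_7\,(56),\ 7A_1\,(14);\\
\RE_8&:\ D_8\,(112),\ A_8\,(72),\ 2D_4\,(48),\ 2A_4\,(40),\ 4A_2\,(24),\ 8A_1\,(16).
\end{align*}
Divisibility by $h$ leaves $A_2\subset\RG_2$ and $D_4\subset\RF_4$. In both, $R$ is the set of long roots.

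Next let $\hG$ have type $\RE_6$, with $T_0$ maximal in $H$. A Coxeter element fixed by the diagram automorphism acts on the fixed subspace as a Coxeter element of $\RF_4$. So $T_0$ is a maximal torus of a subgroup of type $\RF_4$. Its nonzero weights on $\operatorname{Lie}\hG$ are the roots of $\RF_4$, the long ones having multiplicity one. Its weights on $V$ are the $24$ short roots, and $0$ three times.

The root systems of rank $4$ with isomorphic components and cardinality divisible by $12$ are $\RF_4$, $D_4$, $2A_2$ and $2\RG_2$. The last is excluded by the ratio of root lengths. The roots of $\RF_4$ of a given length form a system $D_4$, which does not contain $2A_2$. If $R$ were the set of short roots, then $V$ would contain the adjoint representation of $D_4$, which has dimension $28$. So $R$ is $\RF_4$ or the set of long roots.

Finally let $\hG$ have type $\RE_7$, with $T_0$ maximal in $H$. The negative of an element of order $9$ in $W(\RE_6)$ has an eigenvalue of order $18$, so it is a Coxeter element of $\RE_7$. Hence $T_0$ is the maximal torus of the derived group of a Levi subgroup of type $\RE_6$. Its nonzero weights on $\operatorname{Lie}\hG$ have multiplicity one. They are the $72$ roots of $\RE_6$, of norm $2$, and the $54$ minuscule weights, of norm $4/3$. Its weights on $V$ are the $54$ minuscule weights, and $0$ twice.

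The ratio $3/2$ of norms does not occur in an irreducible root system, so all elements of $R$ have the same norm. No two minuscule weights are orthogonal, whereas a root system of rank $6$ contains an orthogonal pair. So $R$ consists of roots of $\RE_6$, and it is $\RE_6$ or $3A_2$. The last two columns of the table are the standard branching rules.

(2) The summands have disjoint sets of nonzero weights, so they are pairwise non-isomorphic. For a $c$-stable sum of them, the number of nonzero weights is divisible by $h$. This proves transitivity in every case but $3A_2$. In that case $c$ permutes the three factors cyclically. For each factor there are two nontrivial summands on which it acts trivially, and they are dual to each other. They are exchanged by $c^9$, which acts on $T_0$ by inversion.

(3) Uniqueness was shown in (1), except for $3A_2$. The root lattice of $\RE_6$ is a torsion-free module of rank one over $\mathbb Z[X]/(\Phi_{18})=\mathbb Z[\zeta_9]$, and this ring has a single ideal of index $3$. So there is only one $c$-stable sublattice of index $3$. It must be the span of $R$, and $R$ is its set of vectors of norm $2$.

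For $H$ of type $A_2$, $\RE_6$, $D_4$ or $3A_2$, the group $\Out(H)$ acts faithfully on the set of nontrivial irreducible representations of least dimension of $\operatorname{Lie}H$. This set has $2$, $2$, $3$ or $6$ elements respectively. By the proof of (2), $c$ permutes it transitively. A full cycle generates its own centralizer in a symmetric group, and the assertion follows.
\end{proof}

\end{document}
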